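# Resolution Refutations of Hitting Formulas below $m^{\log m}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A CNF is hitting if no assignment falsifies two of its clauses. Filmus, Hirsch, Riazanov, Smal and Vinyals proved that an unsatisfiable hitting formula with $m$ clauses has a resolution refutation of size $2^{O(\log^3 m)}$. We lower the bound to $m^{(1+o(1))\log m/\log\log m}$.

No tree-like or regular construction can achieve this: for both kinds of refutation the worst-case size is $m^{\Theta(\log m)}$. These results extend to formulas in which an assignment falsifies at most $k$ clauses. For such formulas, resolution has refutations of size $m^{O(k\log m/\log\log m)}$, while the worst-case regular size is $m^{\Theta(k\log m)}$ for all $k\le m^{1/60}$.

## 1 Introduction

Iwama [Iwa89] observed that the models of a hitting formula are easy to count, because its clauses exclude disjoint subcubes. Resolution (Res) is poor at counting, and Peitl and Szeider [PS22] asked how hard these formulas are for it.

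Filmus et al. [FHR+24] recast the question in terms of a proof system, Hitting. Adapting an argument of Ehrenfeucht and Haussler [EH89], they turned any Hitting refutation with $m$ clauses into a tree-like Res refutation of size $2^{O(\log^3 m)}$. Using the functions of [AKK16], they showed that tree-like size $2^{\log^{2-\varepsilon}m}$ can be necessary, and they asked whether $m^{O(\log m)}$ suffices. They also considered the system Hitting[$k$], in which the subcubes may overlap $k$ times. They reduced it to Hitting at size $n^{O(k^2\log^2m)}$, where $n$ is the number of variables.

Polynomial simulations of Hitting have since been found in $\mathrm{TC}^0$-Frege [US26] and in Nullstellensatz with dual variables [BFS26]. These give no bound for Res.

The simulation of [FHR+24] builds a decision tree, and decision trees cannot go below $m^{\Theta(\log m)}$. One might expect the same limit for unrestricted Res. Our main theorem shows that this is false.

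### 1.1 Our results and methods

**Theorem 1.1.** If a CNF has a Hitting refutation with $m$ clauses, then it has a Res refutation of size
$$m^{(1+o(1))\log m/\log\log m}.$$
If it has a Hitting[$k$] refutation with $m$ clauses, for any $k\ge1$, then it has a Res refutation of size $m^{O(k\log m/\log\log m)}$.

The same construction turns Hitting width $w$ into Res width $O(w^2/\log w)$ (Corollary 3.3). The decision tree argument gives only $O(w^2)$.

Our refutations resolve on a variable repeatedly along a path. The second theorem shows that this is necessary.

**Theorem 1.2.** Let $m$ be sufficiently large and let $1\le k\le m^{1/60}$. The worst-case size of a regular Res refutation of an unsatisfiable hitting-$k$ formula with at most $m$ clauses is $m^{\Theta(k\log m)}$. The same holds for tree-like Res. For $k=1$, the hard formulas can be chosen to have unrestricted Res refutations of size $m^{O(1)}$.

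All implicit constants are absolute.

**The simulation.** If both literals of a variable are frequent, we branch on it. If one of them is rare, we *derive* the formula obtained by making that literal true, one clause at a time. By the hitting property, each of these derivations uses only the few clauses that contain the rare literal.

This dichotomy and its analysis are adapted from Algorithm B of Fredman and Khachiyan [FK96] for monotone duality testing. Our observation is that the hitting property can replace monotonicity, and that the resulting step is a Res derivation. For Hitting[$k$], we measure progress by a weighted count of the terms in Iwama's inclusion–exclusion formula.

**Regular refutations.** We construct a subcube partition in which a decision tree must locate $\Omega(\log m)$ witnesses, although each subcube mentions at most two. We then attach pointers that prevent a regular refutation from forgetting any answer.

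The analysis is a random walk in the style of asymmetric Prover–Delayer games [BGL10], followed by the usual merging argument for read-once branching programs [Juk12]. The pointers are related to cheat sheets [ABK16] and to the guard variables of [AJPU07]. The matching upper bound uses a biased form of the frequent-variable lemma of [FK96].

### 1.2 Further research

**The exact bound for Res.** We prove no lower bound for unrestricted Res, and we do not know whether Theorem 1.1 is optimal.

**Faster duality algorithms.** Monotone duality was recently shown to be decidable in time $N^{O(\sqrt{\log N/\log\log N})}$ [Dual26], which is optimal under the Exponential Time Hypothesis [KKW26]. We have not obtained a corresponding bound for Res. Does every unsatisfiable hitting formula have a refutation of size $2^{O(\log^{2-\delta}m)}$ for some $\delta>0$?

## 2 Basic definitions

### 2.1 Hitting formulas

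A clause is a set of literals with no complementary pair. Two clauses *clash* if one contains a literal whose negation is in the other. A CNF $H$ is a list of clauses, possibly with repetitions, and $|H|$ is its length.

For a partial assignment $\alpha$, the restriction $H|_\alpha$ is obtained by deleting the satisfied clauses and removing the false literals from the rest. We say that the remaining clauses *survive*. Two survivors clash after the restriction if and only if they clashed before it.

A CNF is *hitting-$k$* if every assignment falsifies at most $k$ of its clauses. It is *hitting* if this holds for $k=1$, or equivalently, if every two clauses clash. Restrictions preserve these properties and preserve unsatisfiability.

A *Hitting[$k$] refutation* of $F$ is an unsatisfiable hitting-$k$ formula each of whose clauses contains a clause of $F$. Hitting is Hitting[1]. We identify a clause with the subcube of assignments that falsify it.

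A set $Q$ of clauses of $H$ is *compatible* if no two of its members clash. For $\lambda\ge1$, give $Q$ the weight $\lambda^{|Q|}$. Let $Z_\lambda(H)$ be the total weight of the compatible sets, including the empty set. Then $Z_\lambda(H|_\alpha)$ is the total weight of the compatible sets that consist of survivors.

The clauses of a compatible set can be falsified simultaneously. Hence a hitting-$k$ formula with at most $m$ clauses satisfies
$$Z_\lambda(H)\le(1+\lambda m)^k.\tag{2.1}$$

### 2.2 Resolution

The *size* of a Res refutation is its number of clauses, and its *width* is the largest number of literals in a clause. It is *regular* if no variable is resolved twice along a path.

Let $L(H)$ be one plus the least number of resolution steps in a refutation of $H$. Thus $H$ has a refutation of size less than $2L(H)$. We use three standard facts.

1. Replacing axioms by subclauses does not increase the number of steps or the width. It therefore suffices to refute the hitting-$k$ formula itself.
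2. A refutation of $H|_\alpha$ yields a derivation from $H$ of a clause falsified by $\alpha$. It has no more steps, and its width grows by at most $|\alpha|$.
3. A decision tree with $S$ leaves that finds a falsified clause yields a regular tree-like refutation of size less than $2S$. A smallest tree-like refutation can be taken to be regular.

## 3 Res simulates Hitting with exponent $o(\log m)$

### 3.1 Two ways to eliminate a variable

Fix a literal $\ell$. For a clause $C\ni\ell$, let $\alpha_C$ be the partial assignment that falsifies $C\setminus\{\ell\}$ and makes $\ell$ true.

**Lemma 3.1.** Every unsatisfiable CNF $H$ satisfies
$$L(H)\le L(H|_{\ell=0})+L(H|_{\ell=1}),\tag{3.1}$$
$$L(H)\le L(H|_{\ell=0})+\sum_{C\in H:\ \ell\in C}L(H|_{\alpha_C}).\tag{3.2}$$
Moreover, $C$ does not survive $\alpha_C$, and every clause that does survive either contains $\bar\ell$ or does not clash with $C$.

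*Proof.* For (3.1), derive subclauses of $\ell$ and $\bar\ell$, and resolve them if necessary.

For (3.2), consider a clause $C\ni\ell$. A refutation of $H|_{\alpha_C}$ yields a subclause of $(C\setminus\{\ell\})\cup\{\bar\ell\}$. At most one further step, with $C$, gives a subclause of $C\setminus\{\ell\}$. This takes at most $L(H|_{\alpha_C})$ steps in total. After doing so for every $C\ni\ell$, we have a subclause of every clause of $H|_{\ell=0}$, and we refute that formula.

Finally, $\alpha_C$ satisfies $C$. It also satisfies every clause that contains the negation of a literal in $C\setminus\{\ell\}$. ∎

A variable may be resolved both in the derivation of $C\setminus\{\ell\}$ and in the later refutation of $H|_{\ell=0}$. This is where regularity is lost.

### 3.2 Hitting formulas

**Theorem 3.2.** Let $K\ge2$ be an integer with $K^{K-1}\ge m$. Every unsatisfiable hitting formula $H$ with at most $m$ clauses satisfies $L(H)\le|H|^K$.

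*Proof.* We use induction on $t=|H|$. If $t=1$, then $H$ consists of the empty clause and $L(H)=1$.

Otherwise two clauses clash, so some variable occurs with both signs. Name its literals $\ell$ and $\bar\ell$ so that $\bar\ell$ is no more frequent than $\ell$. Let $b\ge1$ be the number of clauses containing $\bar\ell$. Both $H|_{\ell=0}$ and $H|_{\ell=1}$ have at most $t-b$ clauses.

*Case 1: $b\ge t/K$.* By (3.1),
$$L(H)\le2(1-1/K)^Kt^K\le t^K.$$

*Case 2: $b<t/K$.* Since $H$ is hitting, Lemma 3.1 shows that only clauses containing $\bar\ell$ survive $\alpha_C$. Thus $|H|_{\alpha_C}|\le b$. We also have $tb^{K-1}\le t^K/K^{K-1}\le t^{K-1}$. By (3.2),
$$L(H)\le(t-b)^K+tb^K\le(t-b)t^{K-1}+bt^{K-1}=t^K.\qquad∎$$

The least admissible $K$ is $(1+o(1))\log m/\log\log m$, which proves the first part of Theorem 1.1. The construction is deterministic and runs in time polynomial in the input size and $m^K$.

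**Corollary 3.3.** An unsatisfiable hitting formula of width $w\ge2$ has a Res refutation of width $O(w^2/\log w)$.

*Proof.* The subcubes are disjoint and each has measure at least $2^{-w}$, so there are at most $2^w$ clauses. Take the least $K\ge2$ with $K^{K-1}\ge2^w$, and put
$$\gamma=\max\{K,\ w/\ln K\}=O(w/\log w).$$

We claim that the construction above has width at most $w+\gamma\ln t$ on a formula with $t$ clauses. This is clear for $t=1$. In Case 1, induction bounds the width by
$$1+w+\gamma\ln\bigl((1-1/K)t\bigr)\le w+\gamma\ln t.$$
In Case 2, the refutation of $H|_{\ell=0}$ is used without adding literals. The other derivations have width at most
$$w+w+\gamma\ln(t/K)\le w+\gamma\ln t.$$
Since $\ln t\le w$, the result follows. ∎

We record another consequence of (3.2) for use in Section 4.

**Proposition 3.4.** Let $H$ be an unsatisfiable hitting formula with at most $m$ clauses, each having at most $e$ negative literals. Then $L(H)\le|H|\,m^e$.

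*Proof.* We use induction on $t=|H|$, the case $t=1$ being clear. For $t\ge2$, choose a variable $x$ that occurs with both signs, and let $b$ clauses contain $\bar x$. Apply (3.2) with $\ell=x$. Each $H|_{\alpha_C}$ has at most $b$ clauses, all of which have lost the negative literal $\bar x$. Hence
$$L(H)\le(t-b)m^e+m\cdot bm^{e-1}=tm^e.\qquad∎$$

### 3.3 Hitting[$k$]

When subcubes overlap, many clauses may survive $\alpha_C$. However, the weight of their compatible sets still drops. The next theorem applies to every unsatisfiable CNF.

**Theorem 3.5.** Let $K\ge3$ be an integer with $(K/2)^K\ge m^2$. Every unsatisfiable CNF $H$ with at most $m$ clauses satisfies
$$L(H)\le|H|\cdot Z_K(H)^K.$$

*Proof.* We use induction on $t=|H|$. Write $Z=Z_K(H)$. If $H$ contains the empty clause, we are done. Otherwise unsatisfiability implies that some variable occurs with both signs.

For a literal $\ell$, let $Z[\ell]$ be the total weight of the compatible sets with a member containing $\ell$. Name the literals of the chosen variable so that $Z[\bar\ell]\le Z[\ell]$. Every restriction in Lemma 3.1 has fewer than $t$ clauses.

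*Case 1: $Z[\bar\ell]\ge Z/K$.* Both restrictions in (3.1) have total weight at most $(1-1/K)Z$. Therefore
$$L(H)\le2t(1-1/K)^KZ^K\le tZ^K.$$

*Case 2: $Z[\bar\ell]<Z/K$.* Fix $C\ni\ell$, and consider the compatible sets $Q$ of clauses surviving $\alpha_C$. Those with a member containing $\bar\ell$ have total weight less than $Z/K$.

For every other such $Q$, Lemma 3.1 shows that $C\notin Q$ and that $Q\cup\{C\}$ is compatible in $H$. The map $Q\mapsto Q\cup\{C\}$ is injective on these sets and multiplies weights by $K$. So they too have total weight at most $Z/K$.

Thus $Z_K(H|_{\alpha_C})\le2Z/K$, and (3.2) gives
$$L(H)\le(t-1)Z^K+t^2(2Z/K)^K\le tZ^K.\qquad∎$$

We may take $K=O(\log m/\log\log m)$. By (2.1), an unsatisfiable hitting-$k$ formula with $m$ clauses satisfies
$$L(H)\le m(1+Km)^{kK}=m^{O(k\log m/\log\log m)}.$$
This completes the proof of Theorem 1.1.

## 4 Tight bounds for regular and tree-like Res

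### 4.1 The upper bound

We use Tarsi's lemma [AL86]: a minimally unsatisfiable CNF has more clauses than variables.

**Proposition 4.1.** Let $m\ge2$ and $K=4\ln m$. Every unsatisfiable CNF $H$ with at most $m$ clauses has a decision tree with at most $Z_1(H)^K$ leaves that finds a falsified clause.

*Proof.* We use induction on the number of variables. Passing to a subformula, we may assume that $H$ is minimally unsatisfiable. We may also assume that it has no empty clause. Write $Z=Z_1(H)\ge2$.

Suppose first that some clause $C$ belongs to at least $Z/4$ compatible sets. Query its variables in turn, until it is satisfied or falsified. By Tarsi's lemma there are at most $m-1$ branches that satisfy $C$, and each leaves at most $3Z/4$ compatible sets. Since $(3/4)^K\le1/m$ and $Z^K\ge m$, the number of leaves is at most
$$(m-1)(3Z/4)^K+1\le Z^K.$$

Now suppose that every clause belongs to fewer than $Z/4$ compatible sets. Let $f(\ell)$ be the fraction of compatible sets with a member containing $\ell$. The sets with no member clashing with $C$ are exactly twice as numerous as those containing $C$. Hence
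$$\sum_{\ell\in C}f(\bar\ell)>\frac12\qquad\text{for every }C\in H.\tag{4.1}$$

If some variable $x$ satisfies $(1-f(x))^K+(1-f(\bar x))^K\le1$, we query it and apply induction.

If there is no such variable, we can assign the variables independently at random so that each literal $\ell$ is true with probability at most $(1-f(\ell))^K\le e^{-Kf(\ell)}$. By (4.1), each clause is then falsified with probability at most $e^{-K/2}=m^{-2}$. A union bound contradicts the unsatisfiability of $H$. ∎

Together with (2.1), this gives the upper bound in Theorem 1.2.

### 4.2 The hard formulas

Let $h$ be the largest multiple of $4$ with $2^{27h}\le m$, and put $N=2^h$. For large $m$, the assumption $k\le m^{1/60}$ implies $k\le\sqrt N$.

**A partition with two witnesses.** Given $X,Y\subseteq\{0,1\}^h$, we construct strings $u,v\in\{0,1\}^h$ in $h$ rounds. Start with the auxiliary bits $u_0=v_0=0$. In round $s$, set
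$$u_s=\begin{cases}v_{s-1}&\text{if some string in $X$ begins with }u_1\cdots u_{s-1}v_{s-1},\\1-v_{s-1}&\text{otherwise.}\end{cases}$$
Define $v_s$ symmetrically, using $Y$ and $u_{s-1}$.

Let $R_{u,v}$ be the set of pairs $(X,Y)$ with outcome $(u,v)$. These sets partition the space of all pairs $(X,Y)$. For a fixed outcome, say that $u$ is *diverted at $s$* if $u_s\ne v_{s-1}$, and define this symmetrically for $v$.

**Lemma 4.2.** The set $R_{u,v}$ is the subcube given by the following conditions on $X$ and their analogues for $Y$:

- (a) $w\notin X$ whenever $w$ first differs from $u$ at a position where $u$ is diverted;
- (b) $u\in X$, unless $u$ is diverted at every position.

*Proof.* Condition (a) says that the tests on $X$ at the diverted positions fail. At every other position $s$, the test must find a string beginning with $u_1\cdots u_s$. These requirements follow from (b).

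Conversely, take the last position $s$ at which $u$ is not diverted, and a string of $X$ beginning with $u_1\cdots u_s$. By (a), this string cannot first differ from $u$ at a later position. So it equals $u$. ∎

Represent each statement $w\in X$ by the OR of a *block* $x_w$ of $N$ variables, and each statement $w\in Y$ by the OR of a block $y_w$ of $N$ variables. Condition (a) now sets whole blocks to zero. Split each condition (b) according to the position of the first $1$ in its block.

The result is a partition $\mathcal P$ on $2N^2$ variables into at most $N^4$ subcubes. Each subcube fixes at most two variables to $1$. The *output* of a subcube contained in $R_{u,v}$ is the bit $u_h$.

**Combining copies.** Take an unsatisfiable CNF $\Phi$ with the following properties:

- it has at most $2k$ clauses, each of width at most $3$;
- every assignment falsifies at most $k$ clauses;
- the least depth $r$ of a decision tree finding a falsified clause satisfies $r\ge1$ and $r=\Omega(k)$.

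For bounded $k$, including $k=1$, use the formula $z\wedge\bar z$. For larger $k$, use a Tseitin formula on a $3$-regular expander with between $k/4$ and $k/2$ vertices. Such a formula requires Res width $\Omega(k)$ [BW01], and hence decision tree depth $\Omega(k)$. Fix a deterministic adversary that answers any $r-1$ queries about the variables of $\Phi$ without falsifying a clause.

Replace each variable of $\Phi$ by the output of a separate copy of $\mathcal P$. For each clause of $\Phi$, choose one subcube from each of its copies so that the outputs falsify the clause, and take their product. Let $\mathcal Q$ be the list of all these products. Then $|\mathcal Q|\le2kN^{12}$, and every assignment lies in between $1$ and $k$ members of $\mathcal Q$.

**Adding pointers.** Give each $Q\in\mathcal Q$ its own *pointer* of $14h$ new variables. The total number of variables is at most
$$12kN^2+28hkN^{12}\le N^{14}.$$
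We can therefore fix a surjection from $\{0,1\}^{14h}$ onto the set of all variables, including pointer variables. Each pointer value thus *addresses* a variable.

Split $Q$ according to the value of its pointer. Then split each piece according to the addressed variable, unless the piece already fixes it. Let $G$ be the CNF whose clauses correspond to all the resulting pieces. It is an unsatisfiable hitting-$k$ formula, and
$$|G|\le4kN^{26}\le N^{27}\le m.$$

When $k=1$, we have $\mathcal Q=\mathcal P$. Each clause of $\mathcal P$ can be derived from its pieces with fewer than $2N^{14}$ steps, and Proposition 3.4 gives $L(\mathcal P)\le N^{12}$. So $G$ has a Res refutation of size $m^{O(1)}$, as claimed in Theorem 1.2.

### 4.3 The lower bound

**Theorem 4.3.** Every regular Res refutation of $G$ has size $2^{\Omega(kh^2)}$.

*Proof.* We walk through the refutation from the empty clause towards the axioms. At a resolution step on $z$, we answer a query to $z$ and move to the premise whose literal on $z$ is falsified. By regularity, no variable is queried twice. The answers form a partial assignment that falsifies the current clause.

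**The random answers.** Put $d=h/4$ and $M=\sqrt N$. Choose an independent fair coin for each pointer variable, and use it as the answer for that variable. For each copy $i$ of $\mathcal P$ and each $j\in[d]$, independently choose a uniform $\tau_{i,j}\in[M]$.

Each copy goes through $d$ stages. It maintains two strings $p,q$ of equal length, both initially empty. Call a pair $(u,v)$ *live* if $u$ extends $p$ and $v$ extends $q$. The blocks $x_u$ and $y_v$ are then also called live.

During stage $j$ of copy $i$, all queries to this copy are answered $0$, with one exception. The $\tau_{i,j}$-th query of the stage that goes to a live block is answered $1$, and this ends the stage. If that query is in block $x_w$ and $|p|=|q|=t$, update
$$p\leftarrow p\,w_{t+1}\,\overline{w_{t+2}},\qquad q\leftarrow q\,\overline{w_{t+2}}\,0.\tag{4.2}$$
If it is in block $y_w$, exchange the roles of $p$ and $q$. The strings always have length at most $h/2$, so there are always at least $N$ live pairs.

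*Claim 1. Up to and including the end of its last stage, the answers in a copy extend to an assignment in $R_{u,v}$ for every live pair $(u,v)$.*

Suppose that a $1$ was given in block $x_w$ when the strings had length $t$. By (4.2), $w$ first differs from $u$ at position $t+2$, and $u_{t+2}=v_{t+1}$. Thus $u$ is not diverted there, and Lemma 4.2 places no condition on $x_w$. The same holds for the blocks $y_w$.

The blocks $x_u$ and $y_v$ have been live throughout. Each has therefore received fewer than $dM<N$ answers, all of them $0$. Set one unqueried variable in each of these two blocks to $1$, and set all other unqueried variables of the copy to $0$. By Lemma 4.2, the resulting assignment lies in $R_{u,v}$. This proves Claim 1.

A copy is *finished* after its $d$-th stage. Each of the first $r-1$ copies to finish is immediately *frozen*, as follows. Ask the adversary for $\Phi$ for the value of the corresponding variable. Choose the first live pair whose bit $u_h$ has this value, and fix an extension given by Claim 1. Answer all later queries to the copy according to this extension.

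The walk stops when $r$ copies have finished, when $kh^2$ pointer variables have been queried, or when it reaches an axiom. Call a pointer *touched* if one of its variables has been queried.

*Claim 2. Let $\alpha$ be the answers at any point of the walk, and let $z$ be any variable. There is a total extension of $\alpha$ such that every clause of $G$ it falsifies mentions $z$ and comes from a member of $\mathcal Q$ whose pointer is untouched.*

Use the fixed assignments in the frozen copies. In every other copy, choose a uniformly random live pair and extend the answers by Claim 1.

The frozen outputs falsify no clause of $\Phi$. Hence any $Q\in\mathcal Q$ containing this assignment involves an unfrozen copy, and $Q$ determines the pair $(u,v)$ in that copy. A fixed $Q$ therefore contains the assignment with probability at most $1/N$.

At most $kh^2<N$ pointers are touched. So for some choice of live pairs, the assignment lies in no $Q$ with a touched pointer. Set every untouched pointer to address $z$, and complete the other pointers arbitrarily. This proves Claim 2.

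In particular, the walk never reaches an axiom. An axiom falsified by $\alpha$ would be falsified by every extension of $\alpha$, and its pointer would be touched.

**There are many paths.** A path that stops after $kh^2$ pointer queries determines that many coins. Its probability is at most $2^{-kh^2}$. A path on which $r$ copies finish determines $rd$ of the numbers $\tau_{i,j}$. Its probability is at most $M^{-rd}=2^{-rh^2/8}$. Since $r=\Omega(k)$, there are $2^{\Omega(kh^2)}$ possible stopped paths.

**The paths do not merge.** The stopping rule depends only on the answers so far. Hence two distinct stopped paths diverge at some step, where they give opposite values to a variable $z$. Suppose that they end at the same node, labelled by a clause $D$.

Both paths falsify $D$, so $D$ does not mention $z$. By regularity, $z$ is not resolved in the derivation of $D$. Consequently, no axiom in that derivation mentions $z$.

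Apply Claim 2 to one of the two paths and to $z$. The resulting assignment falsifies $D$, so it falsifies an axiom in the derivation of $D$. By Claim 2 that axiom mentions $z$, a contradiction.

Thus the stopped paths end at distinct nodes, and the refutation has size $2^{\Omega(kh^2)}$. ∎

Since $h=\Theta(\log m)$, this bound is $m^{\Omega(k\log m)}$. It also applies to tree-like refutations, which completes the proof of Theorem 1.2.
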